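\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Td}{\operatorname{Td}}
\newcommand{\T}{\mathcal T}

\begin{document}

\title{\textbf{Power sums of Coxeter exponents\\
from two arithmetic progressions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burns and Suter expressed the power sums of the exponents of an irreducible
finite Coxeter group as Todd polynomials in quantities that depend on four
parameters. We give a short proof of their theorem. The exponents split into at
most two arithmetic progressions with the same difference, and their symmetry
then forces their generating polynomial to factor. The argument also gives
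a closed formula in the Coxeter number, the rank, and the second exponent.
\end{abstract}

\section{Introduction}
Let $W$ be an irreducible finite Coxeter group with rank $r$ and Coxeter
number $h$. Its exponents are the integers
$1=m_1\leqslant\dots\leqslant m_r=h-1$ for which a Coxeter element has the
eigenvalues $e^{2\pi\sqrt{-1}\,m_i/h}$ in the reflection representation.
Complex conjugation permutes these eigenvalues, so
\begin{equation}\label{symmetry}
m_i+m_{r+1-i}=h.
\end{equation}

Burns and Suter \cite{BS} proved that
$$\sum_{i=1}^r m_i^{\,n}=n!\,r\Td_n(\gamma_1,\dots,\gamma_n)
\qquad(n\in\mathbb Z_{\geqslant0}),$$
where $\Td_n$ is the $n$th Todd polynomial and the $\gamma_j$ are explicit
polynomials in $h$, $r$, and two more parameters $\alpha$, $\beta$. The purpose
of this note is to prove this in a simpler way. Put
\begin{equation}\label{ab}
a:=m_2-1\quad(a:=1\mbox{ if }r=1),\qquad b:=h-2+a-\frac{ra}{2}.
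\end{equation}
A telescoping sum and the symmetry (\ref{symmetry}) will show that
\begin{equation}\label{key}
\sum_{i=1}^r q^{m_i}=\frac{q\,(1+q^b)(1-q^{ra/2})}{1-q^a}
\end{equation}
in every type, and the formula for the power sums is the expansion of
(\ref{key}) at $q=e^t$. Theorems~\ref{general} and~\ref{main} below contain
Theorems~3.3 and~5.5 of \cite{BS}, with all the choices of parameters allowed
there.

\section{Earlier work and preliminaries}
The power sums with $n\leqslant3$ were given by Suter \cite{Su} in terms of $h$,
$r$, and an invariant $\gamma$, which equals $h^2$ in the simply-laced types.
For example,
\begin{equation}\label{squares}
\sum_{i=1}^r m_i^{\,2}=\tfrac16r(h^2+\gamma-h).
\end{equation}
The extension to all $n$ in \cite{BS} settled a question of Panyushev on the
heights of roots.

The proof in \cite{BS} starts by writing $\sum q^{m_i-1}$ as a quotient of
products of binomials $1-q^v$, a fact which its authors trace back to Macdonald.
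They treat three families of types separately. For the simply-laced family they
use the stabilizer of the highest root, the lengths of minimal coset
representatives, the duality between heights and exponents, and the
Chevalley--Solomon formula for Poincar\'e polynomials. (The identity behind
this case is also \cite[Theorem~1(ii)]{RY}, where Stembridge is credited.)
The factors are then read off from tables, and (\ref{squares}) is used to
eliminate those in the numerator. We know of no other proof of the theorem.

Here the elementary Lemma~\ref{two} replaces all three cases. It delivers the
numerator explicitly, so that (\ref{squares}) is not needed either. Two
passages of \cite{BS} are its closest precedents. The proof of Proposition~4.2
there quotes an earlier description of the exponents of certain exceptional
types as two progressions of \emph{equal} length, and sums them. Remark~4.3
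there records the factors in (\ref{key}) for the types $\mathsf D$ and
$\mathsf E$, in terms of Kostant's parameters. What we add is that, because of
(\ref{symmetry}), the lengths of the progressions do not matter.

The passage to Todd polynomials uses the same generating series as \cite{BS}.
We shorten it with two classical properties: multiplicativity \cite[\S1]{Hi},
and the rule $\operatorname{td}(E)=e^{c_1(E)}\operatorname{td}(E^*)$ for the
Todd class of a dual bundle. Both are proved below in the form needed.

About $W$ we use only (\ref{symmetry}) and the standard list of exponents
\cite[Sections~3.7 and~3.19]{Hu}, reproduced in Section~\ref{exponents}. So our
proof, like the original one, depends on the classification. The statement of
\cite[Theorem~5.5]{BS} specifies $\gamma$ by a table, and we take the same
values.

\section{Todd polynomials and power sums}
For $f=1+c_1t+c_2t^2+\cdots\in\mathbb C[\![t]\!]$ write
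$\T(f):=\sum_{n\geqslant0}\Td_n(c_1,\dots,c_n)\,t^n$. The Todd polynomials are
defined by the requirement that
\begin{equation}\label{todd}
\T\Bigl(\prod_{j=1}^N(1+x_jt)\Bigr)=\prod_{j=1}^N\frac{x_jt}{1-e^{-x_jt}}
\end{equation}
for all $N$ and all $x_1,\dots,x_N$. Let
$\varepsilon(t):=(e^t-1)/t=1+\frac t2+\cdots$.

\begin{lemma}\label{rules}
The map $\T$ is multiplicative, and for $v\in\mathbb C$ and $f$ as above
$$\T\Bigl(\frac1{1-vt}\Bigr)=\varepsilon(vt),\qquad
\T\Bigl(\frac{f(t)}{f(-t)}\Bigr)=e^{c_1t}.$$
\end{lemma}
\begin{proof}
It is enough to work modulo $t^{N+1}$ for each $N$. There every series with
constant term $1$ is a product of factors $1+x_jt$, so (\ref{todd}) gives
multiplicativity and the first formula. Both sides of the second formula are
multiplicative in $f$, and for $f=1+xt$ it reads
$\varepsilon(xt)/\varepsilon(-xt)=e^{xt}$.
\end{proof}

From now on $q=e^t$, so that $q^v$ makes sense for real $v$. We fix any
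$p\in\mathbb C$ and put
$$P(t):=\Bigl(\frac{1+pt}{1-pt}\Bigr)^{1/p}\qquad
(P(t):=e^{2t}\mbox{ if }p=0).$$

\begin{theorem}\label{general}
Suppose that positive integers $m_1,\dots,m_r$ and finite multisets $V_+,V_-$
of positive real numbers satisfy
\begin{equation}\label{product}
\sum_{i=1}^r q^{m_i}=
\frac{q\prod_{v\in V_+}(1-q^v)}{\prod_{v\in V_-}(1-q^v)}\,,
\end{equation}
and let
$$\sum_{n\geqslant0}\gamma_nt^n:=
\frac{\prod_{v\in V_-}(1-vt)}{\prod_{v\in V_+}(1-vt)}\,P(t).$$
Then $\sum_{i=1}^r m_i^{\,n}=n!\,r\Td_n(\gamma_1,\dots,\gamma_n)$ for all
$n\geqslant0$.
\end{theorem}
\begin{proof}
We have $P(t)=f(t)/f(-t)$ with $f=(1+pt)^{1/p}=1+t+\cdots$ (or $f=e^t$ if
$p=0$). By Lemma~\ref{rules},
$$\T\Bigl(\sum_{n\geqslant0}\gamma_nt^n\Bigr)=e^t\,
\frac{\prod_{v\in V_+}\varepsilon(vt)}{\prod_{v\in V_-}\varepsilon(vt)}\,.$$
Since $1-q^v=-vt\,\varepsilon(vt)$, equation (\ref{product}) says that
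$\sum_ie^{m_it}$ is this series multiplied by some monomial $Ct^k$ with
$k\in\mathbb Z$. The two series have constant terms $r$ and $1$, so $Ct^k=r$.
Now compare the coefficients of $t^n$.
\end{proof}

\section{Exponents and arithmetic progressions}\label{exponents}
The product (\ref{product}) will come from the following lemma, in which no
group is involved.

\begin{lemma}\label{two}
Let $1=m_1\leqslant\dots\leqslant m_r$ be integers satisfying
\textup{(\ref{symmetry})}. Suppose that, counted with multiplicity, they split
into two arithmetic progressions with the same difference $a>0$, one of which
may be empty. Then \textup{(\ref{key})} holds with $b=h-2+a-\frac{ra}2$.
\end{lemma}
\begin{proof}
Let $N(q):=(1-q^a)\sum_iq^{m_i-1}$ and $s:=h-2+a$. Each progression telescopes
and contributes a difference of two powers of $q$ to $N$. The lowest term of $N$
is positive of degree $0$, and the highest is negative of degree $s$. Hence
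$$N(q)=1+q^x-q^y-q^s$$
for some $x$ and $y$. By (\ref{symmetry}) we have $q^sN(1/q)=-N(q)$, that is,
$$q^x+q^{s-x}=q^y+q^{s-y}.$$
So $x+y=s$ or $x=y$. In the second case $q^x$ and $q^y$ cancel in $N$, and we
may replace both $x$ and $y$ by $s/2$. Thus we can assume $x+y=s$, which means
$$N(q)=(1+q^x)(1-q^y).$$
Dividing by $1-q^a$ and letting $q\to1$ gives $r=2y/a$. Therefore $y=ra/2$ and
$x=s-y=b$.
\end{proof}

Here is the list of exponents, with a semicolon between the two progressions.
The columns $a$ and $b$ are computed from (\ref{ab}), the last column specifies
$\gamma$, and $\mathsf G_2=\mathsf I_2(6)$.
{\small
\renewcommand{\arraystretch}{1.2}
$$\begin{array}{|l|c|l|c|c|c|}\hline
\mbox{type}&h&\mbox{exponents}&a&b&\gamma-h^2\\\hline\hline
\mathsf A_r\ (r\geqslant1)&r+1&1,2,\dots,r&1&r/2&0\\
\mathsf B_r/\mathsf C_r\ (r\geqslant2)&2r&1,3,\dots,2r-1&2&r&2r-2\\
\mathsf H_3&10&1,5,9&4&6&24\\
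\mathsf I_2(m)\ (m\geqslant5)&m&1,m-1&m-2&m-2&(m-2)(m-3)\\\hline\hline
\mathsf D_r\ (r\geqslant4)&2r-2&1,3,\dots,2r-3;\ r-1&2&r-2&0\\
\mathsf E_6&12&1,4,7;\ 5,8,11&3&4&0\\
\mathsf E_7&18&1,5,9,13,17;\ 7,11&4&6&0\\
\mathsf E_8&30&1,7,13,19;\ 11,17,23,29&6&10&0\\
\mathsf F_4&12&1,5;\ 7,11&4&6&18\\
\mathsf H_4&30&1,11;\ 19,29&10&18&216\\\hline
\end{array}$$}%
Lemma~\ref{two} applies to every row. This proves (\ref{key}), which is
(\ref{product}) with
\begin{equation}\label{V}
V_+=\{ra/2,\,2b\},\qquad V_-=\{a,\,b\}.
\end{equation}

We call the first four rows \emph{single} and the other six \emph{double}.
Note that $h-2=(r-1)a$ in the single types and $h-2<(r-1)a$ in the double types.

\section{Synthesis and further formulae}
Theorem~\ref{general} and (\ref{V}) already give all the power sums. It remains
to translate the result into the parameters of \cite{BS}. Put
\begin{align*}
g(x,y)&:=h^2+(h-2)(x+y-1)-(r-1)xy,\\
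R_{x,y}(t)&:=\frac{(1-xt)(1-yt)}{1-(h-2+x+y)t+rxy\,t^2}\,.
\end{align*}

\begin{theorem}\label{main}
Let $W$ be an irreducible finite Coxeter group. Take $\alpha:=m_2-1$ if its
type is double, and any $\alpha\in\mathbb C$ if its type is single. If
$h=(r-1)\alpha+2$, take any $\beta\in\mathbb C$, and otherwise take
$$\beta:=\frac{h^2-\gamma+(h-2)(\alpha-1)}{2+(r-1)\alpha-h}\,.$$
With $\sigma:=h-2+\alpha+\beta$ and
$\tau:=h^2-\gamma+(h-2)(\alpha+\beta-1)+\alpha\beta$ define
\begin{align*}
X_n&:=\sum_{j=0}^{\lfloor n/2\rfloor}(-1)^j\binom{n-j}{j}\sigma^{n-2j}\tau^j,\\
\sum_{n\geqslant0}\gamma_nt^n&:=(1-\alpha t)(1-\beta t)
\Bigl(\sum_{n\geqslant0}X_nt^n\Bigr)P(t).
\end{align*}
Then $\gamma=g(\alpha,\beta)$, and for all $n\geqslant0$
$$\sum_{i=1}^r m_i^{\,n}=n!\,r\Td_n(\gamma_1,\dots,\gamma_n).$$
In particular, each $\gamma_n$ is given by a polynomial in $h,r,\alpha,\beta$
that is independent of $W$, is symmetric in $\alpha,\beta$, and has integer
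coefficients if $p=1$.
\end{theorem}

In \cite{BS} the parameter $\alpha$ is $m_2-1$, or arbitrary if $r=1$, or a
tabulated number $d$ (for Weyl groups, the largest coefficient of the highest
root). Their table has $d=m_2-1$ in each double type, so all these choices are
included.

\begin{proof}
By (\ref{ab}), the numbers $ra/2$ and $2b$ have sum $h-2+a+b$ and product $rab$.
Hence
$$R_{a,b}(t)=\frac{(1-at)(1-bt)}{(1-\frac{ra}2t)(1-2bt)}\,,$$
which is the quotient that Theorem~\ref{general} attaches to (\ref{V}).
On the other hand,
$$\sum_{n\geqslant0}X_nt^n=\sum_{k\geqslant0}(\sigma t-\tau t^2)^k
=\frac1{1-\sigma t+\tau t^2},\qquad
\tau=r\alpha\beta+g(\alpha,\beta)-\gamma.$$
It therefore suffices to show that $g(\alpha,\beta)=\gamma$ and
$R_{\alpha,\beta}=R_{a,b}$. The function $y\mapsto g(\alpha,y)$ is affine with
slope $h-2-(r-1)\alpha$. When this slope is nonzero, $\beta$ is by definition
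the unique solution of $g(\alpha,\beta)=\gamma$.

\emph{Double types.} Here $\alpha=a$ and the slope is nonzero. The value of
$g(a,b)-h^2$ is $(2r-4)(r-1)-(r-1)(2r-4)=0$ for $\mathsf D_r$, and in the next
five rows it is
$$60-60,\quad144-144,\quad420-420,\quad90-72,\quad756-540.$$
These are the entries of the last column. So $g(a,b)=\gamma$ and
$(\alpha,\beta)=(a,b)$.

\emph{Single types.} Here $h-2=(r-1)a$, and the last column equals
$(h-2)(a-1)$. Consequently
$$g(\alpha,\beta)-\gamma=(r-1)(a-\alpha)(\beta-a).$$
The slope is $(r-1)(a-\alpha)$, so $g(\alpha,\beta)=\gamma$ also when the slope
vanishes. It follows that $r=1$ or $a\in\{\alpha,\beta\}$. If $r=1$, then $h=2$
and $R_{x,y}=1$ for all $x,y$. Otherwise we use that
$$R_{y,a}(t)=R_{a,y}(t)=\frac{(1-at)(1-yt)}{(1-rat)(1-yt)}$$
does not depend on $y$. In both cases $R_{\alpha,\beta}=R_{a,b}$.
\end{proof}

The identity (\ref{key}) also removes one of the four parameters and gives a
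formula in the Bernoulli polynomials $B_n(x)$, whose exponential generating
series is $te^{xt}/(e^t-1)$.

\begin{corollary}
For each $n\geqslant0$ the $n$th power sum of the exponents is a polynomial in
$h,r,a$ that is independent of $W$. With $b$ as in \textup{(\ref{ab})},
$$\sum_{i=1}^r m_i^{\,n}=\frac{a^n}{n+1}\sum_{u\in\{1,\,1+b\}}
\Bigl(B_{n+1}\Bigl(\frac ua+\frac r2\Bigr)-B_{n+1}\Bigl(\frac ua\Bigr)\Bigr).$$
\end{corollary}
\begin{proof}
The pair $(\alpha,\beta)=(a,b)$ is allowed in Theorem~\ref{main} for every type,
and $b$ is a polynomial in $h,r,a$. For the formula, write (\ref{key}) as
$$\sum_{i=1}^re^{m_it}=\sum_{u\in\{1,\,1+b\}}
\frac{e^{(u+ra/2)t}-e^{ut}}{e^{at}-1}$$
and take the coefficient of $t^n/n!$.
\end{proof}

\begin{remark}
The parameters $h$ and $r$ alone do not suffice: $\mathsf B_6$ and $\mathsf E_6$
both have $h=12$ and $r=6$, but their sums of squares are $286$ and $276$.
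A different description of $V_\pm$ by three parameters, namely $h$, $d$, and a
number $\nu$ derived from the extended Dynkin diagram, is given in
\cite[Proposition~4.2]{BS}. There $d$ and $\nu$ need separate conventions in
the noncrystallographic types.
\end{remark}

We read the splitting into two progressions from the list of exponents. An
explanation of it that avoids the classification would make the proof of
(\ref{key}) case-free.

\end{document}
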